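# FIXED-DOMAIN LIKELIHOOD ASYMPTOTICS FOR SEPARABLE GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

Emulators of computer models are commonly Gaussian processes with a separable covariance, fitted to one realization on a fixed cube. Limit distributions for the maximum likelihood estimator appear to be known only for exponential correlations on a grid. We treat Matérn and power exponential correlations in every dimension $d\ge2$, with the variance, ranges and smoothness parameters all unknown. We prove consistency for very general designs, and asymptotic normality, efficiency and a Bernstein–von Mises theorem for grids, sparse grids, random designs and Latin hypercubes. The rates are determined up to logarithmic factors. A random Latin hypercube of size $n$ estimates every parameter at nearly the rate $n^{-1/2}$, except for the range of the roughest input, whose rate depends on the two smallest smoothness parameters.

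**1. Introduction.** This paper studies the likelihood of a Gaussian process observed without error at $n$ points of $[0,1]^d$, as $n\to\infty$. The covariance is a product of one-dimensional factors, each with its own unknown range and smoothness, and the mean is a linear model. We ask whether maximum likelihood recovers these parameters, how fast, and whether the usual normal approximations are valid.

The question has a practical side. Since Sacks, Welch, Mitchell and Wynn (1989) this model has been standard for computer experiments, where it is typically fitted on a Latin hypercube. The fitted ranges are used to rank the inputs, and their uncertainty is assessed through the Fisher information or a posterior distribution. On a fixed domain this needs justification: for the isotropic Matérn model with $d\le3$, the range and the variance cannot be estimated consistently at all [Zhang (2004)].

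On the theoretical side, the problem has been attacked one correlation function at a time, on grids. Ying (1993) proved consistency and asymptotic normality for the exponential correlation, and van der Vaart (1996) proved efficiency when $d=2$. Loh and Lam (2000) obtained consistency of sieve estimators for the squared exponential. Loh (2005) obtained consistency of sieve estimators for Matérn smoothness $3/2$ and $d\ge3$, by computing the inverse and determinant of the correlation matrix in closed form. Consistent estimation in multiplicative models is also a subject of the thesis of Wang (2010), which we have not been able to consult. McCormack and Hoff (2023) estimate unstructured Kronecker covariances from a single array of order at least three.

Recent progress concerns other models. Simas and Wallin (2026) and Castruccio (2026) allow unknown smoothness, but require a spectral density comparable to a power of $|\omega|$, which excludes separable covariances. Qaqish, Banerjee and Li (2026) treat the squared exponential with a nugget. For the separable model we know of no limit distribution for the maximum likelihood estimator beyond the exponential case, and of none for unknown smoothness or scattered designs.

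Our starting point is the idea with which Paulo (2005) solved a different problem, the propriety of default posteriors at fixed $n$. On a Cartesian design with $n_k$ levels of input $k$, the correlation matrix is $\bigotimes_k\Sigma_k$. Its determinant is $\prod_k(\det\Sigma_k)^{n/n_k}$, and the score matrix of the $k$th range is
$$I\otimes\cdots\otimes\dot\Sigma_k\Sigma_k^{-1}\otimes\cdots\otimes I .$$
Each factor thus enters the likelihood $n/n_k$ times. We read this number as a count of replications, and apply the factorization to tensor products of test functions instead of to the design. A scattered design contains no grid, but it predicts the integrals of the process against many such functions very accurately. It therefore contains approximate Cartesian experiments, a different one for each range. No covariance matrix has to be inverted.

Section 2 describes the model. Section 3 builds up to the main results, Theorems 3.8–3.10. Section 4 compares the designs. All proofs are collected in the Appendix.

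**2. Notation and the integrated likelihood.** Fix $d\ge2$. Let $Y(x)=\Psi(x)'\beta+Z(x)$, where $\beta\in\mathbb R^q$, $q\ge0$, and $Z$ is a centered stationary Gaussian process with spectral density
$$f_\eta(\omega)=e^{\tau}\prod_{k=1}^d g(\omega_k;\xi_k,s_k),\qquad \eta=(\tau,s,\xi).$$
The $\xi_k$ are range parameters and the $s_k$ measure smoothness. The parameter space is
$$\Theta=[\underline\tau,\bar\tau]\times[\underline s,\bar s]^d\times[\underline\xi,\bar\xi]^d,\qquad \underline s>1,\quad\underline\xi>0 .$$
The true value $\eta_0$ is an interior point, and the inputs are labeled so that $s_{01}\le\cdots\le s_{0d}$. We write $f_0=f_{\eta_0}$ and $\langle\omega\rangle=(1+\omega'\omega)^{1/2}$.

ASSUMPTION $\mathcal A1$. We have $g(\omega;\xi,s)=\xi^{-s}g_s(\omega/\xi)$ with $g_s$ even and positive. The function $b=\log g+s\log\langle\omega\rangle$ is twice continuously differentiable in $(\xi,s)$. For some $\gamma\in(0,2]$, $b$ and these derivatives are $O(\langle\omega\rangle^{-\gamma})$, uniformly over $\omega$ and the parameter space.

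The variance is the smooth function $\sigma^2=e^\tau\prod_k\xi_k^{1-s_k}\int g_{s_k}$ of $\eta$.

TABLE 1. *The two standard families*

| Family | Correlation at distance $t$ | $s$ | $\gamma$ |
|---|---|---|---|
| Matérn, $\nu>0$ | $(\xi t)^\nu\mathcal K_\nu(\xi t)/\{2^{\nu-1}\Gamma(\nu)\}$ | $2\nu+1$ | $2$ |
| Power exponential, $0<\alpha<2$ | $\exp\{-(\xi t)^\alpha\}$ | $\alpha+1$ | any $\gamma<\underline s-1$ |

LEMMA 2.1. *Suitably normalized, the spectral densities of both families satisfy $\mathcal A1$, with $s$ and $\gamma$ as in Table 1.*

The proof is in Appendix A.2.

The process is observed on $S=\{x_1,\dots,x_n\}\subset[0,1]^d$. The designs need not be nested. The *fill distance* of $S$ is the largest distance from a point of the cube to $S$, and its *separation* is the smallest distance between two of its points.

ASSUMPTION $\mathcal A2$. For some $c_0,C_0>0$ and all large $n$, the fill distance is at most $n^{-c_0}$ and the separation is at least $n^{-C_0}$.

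Throughout, $n$ is large and $L=\log n$. The positive constants $c,C,\epsilon$ may change from line to line, and do not depend on $n$, on $\eta\in\Theta$, or on the vectors and functions being bounded. We write $a\lessapprox b$ if $a\le CL^Cb$, and $a\approx b$ if also $b\lessapprox a$. For parameter vectors, $|h|$ is the maximum norm and $\partial_h$ is the derivative in direction $h$. For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_{\rm op}$ the operator norm. The $L^2$ norm on the cube is $\|\cdot\|_2$.

For a finite signed measure $\mu$ on the cube, put $\hat\mu(\omega)=\int e^{i\omega'x}d\mu$ and
$$Q_\eta(\mu)=\operatorname{Var}_\eta\int Z\,d\mu=\int|\hat\mu|^2f_\eta,\qquad Q_0=Q_{\eta_0}.$$
A function is identified with the measure having it as density. Assume that the regression matrix $X=(\Psi(x_1),\dots,\Psi(x_n))'$ has rank $q$, and let $\mathcal M_n$ be the space of measures on $S$ that annihilate $\Psi$. Fix a $Q_0$-orthonormal basis $(\mu_i)$ of $\mathcal M_n$. For an even real function $v$, let $T[v]$ be the matrix of the quadratic form $\int v|\hat\mu|^2f_0$ in this basis, and put $K_\eta=T[f_\eta/f_0]$.

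The contrasts $z_i=\int Y\,d\mu_i$ form a $\mathsf N(0,K_\eta)$ vector, and $K_{\eta_0}=I$. By Harville (1974), the logarithm of the likelihood integrated over $\beta$ is, up to a constant,
$$\ell(\eta)=-\tfrac12\log\det K_\eta-\tfrac12z'K_\eta^{-1}z .$$
Let $\hat\eta$ be any measurable maximizer of $\ell$ over $\Theta$. The ordinary maximum likelihood estimator is covered in Section 3.6. The Fisher information is given by
$$h'\mathcal I_n(\eta)h=\tfrac12\|K_\eta^{-1/2}(\partial_hK_\eta)K_\eta^{-1/2}\|^2. \tag{2.1}$$
Write $\mathcal I_n=\mathcal I_n(\eta_0)$ and $A_h=\partial_hK_\eta|_{\eta=\eta_0}$, so that $h'\mathcal I_nh=\frac12\|A_h\|^2$. Finally, set
$$\bar N_k=1+\|T[\langle\omega_k\rangle^{-\gamma}]\|^2\le n+1,\qquad W(h)=\sqrt n\,(|h_\tau|+|h_s|)+\sum_k\bar N_k^{1/2}|h_{\xi_k}| .$$

LEMMA 2.2. *Under $\mathcal A1$ and $\mathcal A2$, the following hold for every $\mu=\sum a_i\delta_{x_i}$ and all directions $h,u$.*

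(a) *$n^{-C}\sum a_i^2\le Q_\eta(\mu)\le Cn\sum a_i^2$, and $\int(1+\log\langle\omega\rangle)^2|\hat\mu|^2f_\eta\le CL^2Q_\eta(\mu)$.*

(b) *$|\partial_hQ_\eta(\mu)|\le CL|h|Q_\eta(\mu)$ and $|\partial_h\partial_uQ_\eta(\mu)|\le CL^2|h||u|Q_\eta(\mu)$.*

(c) *$\|A_h\|\le CL\,W(h)$. If $|\eta-\eta_0|\le1/L$, then $\|\partial_h\partial_uK_\eta\|\le CL^2W(h)|u|$.*

The proof is in Appendix A.2.

**3. Consistency and asymptotic normality.** Section 3.1 lists the designs, and Section 3.2 finds Cartesian experiments inside them. These determine the size of the information in Section 3.3 and the shape of the likelihood in Section 3.4. The theorems follow in Section 3.5.

3.1. *Designs.* We consider four types of design. Each comes with numbers $N_1,\dots,N_d$, which will turn out to be the effective sample sizes for the ranges.

*Type I: grids.* Here $S=S_1\times\cdots\times S_d$ with $\#S_k=n_k\ge n^c$. Each $S_k$ has fill distance $\lessapprox1/n_k$ in $[0,1]$ and separation at least $n^{-C}$. Put $N_k=n/n_k$. The grid is *balanced* if $n_k\approx n^{1/d}$ for all $k$.

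*Type II: random designs.* The points are independent and uniform, or they form a Latin hypercube $x_{ik}=(\pi_k(i)-U_{ik})/n$ [McKay, Beckman and Conover (1979)]. The $\pi_k$ are independent uniform permutations of $\{1,\dots,n\}$. The $U_{ik}$ are either independent uniform variables on $[0,1]$ or all equal to $1/2$ (the centered case). The design is independent of $Z$. Put
$$N_1=n^{s_{01}/s_{02}},\qquad N_2=\cdots=N_d=n .$$

*Type III: sparse grids* [see Plumlee (2014)]. With $G_j=2^{-j}\mathbb Z\cap[0,1]$, the design is the union of the sets $G_{j_1}\times\cdots\times G_{j_d}$ over nonnegative $j_k$ with $\sum j_k\le J$. Thus $n\approx2^J$. Put $N_k=n$.

*Type IV: designs that predict well.* Assumption $\mathcal A2$ holds, $s_{01}=s_{02}$, and the integrated kriging variance satisfies
$$\int_{[0,1]^d}\operatorname{Var}_{\eta_0}\{Z(x)\mid Z(x_1),\dots,Z(x_n)\}\,dx\lessapprox n^{1-s_{01}}. \tag{3.1}$$
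Put $N_k=n$. For background on such rates see Ritter (2000).

ASSUMPTION $\mathcal A3$. The designs are of one of these types. For Types I and II, $\gamma>1/2$.

ASSUMPTION $\mathcal A3'$. The designs are balanced grids, with no restriction on $\gamma$.

The condition $\gamma>1/2$ always holds for the Matérn family. For the power exponential it asks that the exponents exceed $1/2$. We write $N_*=\min_kN_k$, so that $N_*\ge n^c$.

For Type II, assertions about the design hold on events of probability tending to one, with nonrandom constants. We argue conditionally on the design on those events.

3.2. *Cartesian experiments inside a design.* Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$ and with enough vanishing moments that $|\hat\psi(t)|\le C|t|^{\bar s+2}$. For integers $M\ge2$, let
$$V_M=\operatorname{span}\{\psi(M\,\cdot-j):0\le j<M\}.$$
Let $V_1$ be spanned by one smooth probability density $\varphi_*$, concentrated sufficiently near $1/2$. A *box* is a vector $\mathbf M\in\{1,\dots,n\}^d$. We attach to it the space $V_{\mathbf M}=\bigotimes_kV_{M_k}$, of dimension $\prod_kM_k$. On this space $Q_\eta$ is a Kronecker product.

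LEMMA 3.1. *Under $\mathcal A1$, for every box and every nonzero $\varphi\in V_{\mathbf M}$:*

(a) *$Q_\eta(\varphi)\ge c\|\varphi\|_2^2\prod_kM_k^{-s_k}$;*

(b) *$\int(1+\log\langle\omega\rangle)^2|\hat\varphi|^2f_\eta\le CL^2Q_\eta(\varphi)$;*

(c) *$|\partial_{s_k}\log Q_\eta(\varphi)+\log M_k|\le C$ and $|\partial_{\xi_k}\log Q_\eta(\varphi)|\le CM_k^{-\gamma}$;*

(d) *if $M_k=1$, then $\partial_{\xi_k}\log Q_\eta(\varphi)\le-c$.*

A box with $M_k=1$ and all other entries large is therefore sensitive to $\xi_k$ and nearly insensitive to the other ranges. Its dimension counts the replications of the $k$th factor.

A *frame* consists of the following $2d+1$ boxes:

- a box $\mathbf M^0$ with all entries at least $L^{4/\gamma}$;
- the $d$ boxes obtained by multiplying one entry of $\mathbf M^0$ by $\lceil L\rceil$;
- for each $k$, a box $\mathbf M^k$ with $k$th entry $1$ and all other entries at least $L^{4/\gamma}$.

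LEMMA 3.2. *Assume $\mathcal A1$. Given a frame and $h\ne0$, there are a box $\mathbf M$ of the frame and a sign such that*
$$\pm\,\partial_h\log Q_\eta(\varphi)\ge cL^{-3}|h|\qquad\text{for all }\eta\in\Theta\text{ and }0\ne\varphi\in V_{\mathbf M}.$$
*For $k\ge1$, the box $\mathbf M^k$ is selected only if $h_{\xi_k}\ne0$.*

Let $\Pi$ be the $Q_0$-orthogonal projection onto the measures on $S$, so that $\Pi\varphi$ gives the simple kriging weights for $\int\varphi Z$. The design *resolves* a box if, on some subspace of $V_{\mathbf M}$ of at least half its dimension,
$$Q_0(\varphi-\Pi\varphi)\le L^{-10}Q_0(\varphi). \tag{3.2}$$

PROPOSITION 3.3. *Under $\mathcal A1$, designs of each of the four types satisfy $\mathcal A2$. They resolve all boxes of some frame with $\dim V_{\mathbf M^0}\gtrapprox n$ and $\dim V_{\mathbf M^k}\gtrapprox N_k$, $k=1,\dots,d$.*

These three results are proved in Appendix A.3.

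3.3. *Behavior of the information.* The replications just found give lower bounds on the information. The next result shows that, up to logarithms, they account for all of it.

PROPOSITION 3.4. *Assume $\mathcal A1$. Under $\mathcal A3$, $\bar N_k\lessapprox N_k$ for every $k$. For grids with $\gamma<1/2$, $\bar N_k\le CN_kn_k^{1-2\gamma}$.*

PROPOSITION 3.5. *Assume $\mathcal A1$ and either $\mathcal A3$ or $\mathcal A3'$. Let $N(h)$ be the smallest of $n$ and those $N_k$ for which $h_{\xi_k}\neq0$.*

(a) *The number of eigenvalues of $A_h$ of modulus at least $cL^{-3}|h|$ is $\gtrapprox N(h)$.*

(b) *Under $\mathcal A3$, $\|A_h\|^2\approx W(h)^2\approx n(h_\tau^2+|h_s|^2)+\sum_kN_kh_{\xi_k}^2$.*

(c) *Under either assumption, $W(h)\le n^{-\epsilon}N_*^{1/2}\|A_h\|$.*

Both proofs are in Appendix A.4. Part (c) ensures that the quadratic effect of a slowly estimated range does not disturb the parameters that are estimated quickly.

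3.4. *Behavior of the integrated likelihood.* If $\lambda_i$ are the eigenvalues of $K_\eta$, put
$$D(\eta)=\sum_i\log\cosh(\tfrac12\log\lambda_i)=\log\det\frac{I+K_\eta}2-\tfrac12\log\det K_\eta .$$
We first control the likelihood globally by Hellinger affinities, in the manner of Ibragimov and Has'minskii (1981), and then expand it locally.

PROPOSITION 3.6. *Assume $\mathcal A1$ and $\mathcal A2$.*

(a) *With probability at least $1-n^{-2}$, $\ell(\eta)-\ell(\eta_0)\le CL-D(\eta)$ for all $\eta\in\Theta$.*

(b) *There is $\epsilon>0$ such that $D(\eta)\ge n^\epsilon$ whenever $|\eta-\eta_0|\ge n^{-\epsilon}$.*

PROPOSITION 3.7. *Assume $\mathcal A1$ and either $\mathcal A3$ or $\mathcal A3'$. Put $\mathcal U_n=\{\eta_0+h:\|A_h\|\le L^2\}$ and $\Delta_n=\mathcal I_n^{-1/2}\nabla\ell(\eta_0)$. Then $\{\eta\in\Theta:D(\eta)\le L^2\}\subset\mathcal U_n\subset\Theta$ and $\Delta_n\Rightarrow\mathsf N(0,I)$. Uniformly over $\eta\in\mathcal U_n$, with $t=\mathcal I_n^{1/2}(\eta-\eta_0)$,*
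$$\ell(\eta)-\ell(\eta_0)=t'\Delta_n-\tfrac12t't+o_P(1), \tag{3.3}$$
$$\mathcal I_n^{-1/2}\mathcal I_n(\eta)\mathcal I_n^{-1/2}\to I. \tag{3.4}$$

Both proofs are in Appendix A.5.

3.5. *Results on the estimator and the posterior.* Consistency requires very little of the design.

THEOREM 3.8. *Under $\mathcal A1$ and $\mathcal A2$, there is $\epsilon>0$ such that $P(|\hat\eta-\eta_0|\ge n^{-\epsilon})\le n^{-2}$ for all large $n$. In particular, the estimators of the variance, the ranges and the smoothness parameters are strongly consistent.*

The reference prior of Berger, De Oliveira and Sansó (2001) and Paulo (2005) has density proportional to $\{\det\mathcal I_n(\eta)\}^{1/2}$ in our coordinates. Below it is restricted to $\Theta$.

THEOREM 3.9. *Assume $\mathcal A1$ and $\mathcal A3$.*

(a) *The diagonal entries of $\mathcal I_n^{-1}$ are $\approx1/n$ for $\tau$ and each $s_k$, and $\approx1/N_k$ for $\xi_k$.*

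(b) *We have*
$$\mathcal I_n^{1/2}(\hat\eta-\eta_0)=\Delta_n+o_P(1)\Rightarrow\mathsf N(0,I),$$
*and $\mathcal I_n^{-1/2}\mathcal I_n(\hat\eta)\mathcal I_n^{-1/2}\to I$ in probability.*

(c) *Give $\beta$ a flat prior, and give $\eta$ either a fixed continuous positive density on $\Theta$ or the reference prior. The total variation distance between the posterior of $\eta$ and $\mathsf N(\hat\eta,\mathcal I_n^{-1})$ tends to zero in probability.*

*Parts* (b) *and* (c) *also hold with $\mathcal A3'$ in place of $\mathcal A3$.*

By (3.3) the experiment of the contrasts is locally asymptotically normal, so (b) says that $\hat\eta$ is efficient in the sense of Hájek and Le Cam. By (b) and (c), Wald intervals and equal-tailed credible intervals for the coordinates of $\eta$ have asymptotically correct coverage.

On grids the limiting variances of the ranges can be identified exactly. Complete the finitely supported measures on $[0,1]$ under the form $\int|\hat\mu|^2g(\cdot\,;\xi_{0k},s_{0k})$. On the resulting Hilbert space, let $B_k$ be the operator with form $\int|\hat\mu|^2\partial_\xi g(\cdot\,;\xi_{0k},s_{0k})$. Then $J_k=\frac12\|B_k\|^2$ is the information about $\xi_k$ in one complete path of the $k$th factor on $[0,1]$.

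THEOREM 3.10. *Under $\mathcal A1$, for Type I designs and $\gamma>1/2$, we have $0<J_k<\infty$ and*
$$\Big(\sqrt{n/n_k}\,(\hat\xi_k-\xi_{0k})\Big)_{k\le d}\Rightarrow\mathsf N\big(0,\operatorname{diag}(J_1^{-1},\dots,J_d^{-1})\big).$$
*The limit is the same whether the smoothness parameters are known or estimated.*

The three theorems are proved in Appendix A.6.

For Matérn smoothness $1/2$, the factor is a multiple of the stationary solution of $dU=-\xi U\,dt+dB$, with $B$ a Brownian motion. By Girsanov's formula the dynamics contribute $\mathbb EU^2=1/(2\xi)$ to $J$, and the initial value contributes $1/(2\xi^2)$. Thus $1/J=2\xi^2/(1+\xi)$, the variance found by Ying (1993).

For smoothness $3/2$ the equation is $d\dot U=-(2\xi\dot U+\xi^2U)\,dt+dB$. Here $U(t)$ and $\dot U(t)$ are independent, with variances $1/(4\xi^3)$ and $1/(4\xi)$. The two contributions are $2/\xi$ and $5/\xi^2$. In the model of Loh (2005) the limiting variance is therefore $\xi^2/(2\xi+5)$, for every $d\ge2$.

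3.6. *Discussion and generalizations.* The profile log-likelihood differs from $\ell$ by $\frac12\log\det(X'\Sigma_\eta^{-1}X)$ and a constant, where $\Sigma_\eta$ is the covariance matrix of the data. By Lemma 2.2(b) this term has gradient $O(L)$. It varies by $O(L)$ on $\Theta$ and by $o(1)$ on $\mathcal U_n$, whose diameter is $\lessapprox N_*^{-1/2}$. Proposition 3.6(a) and (3.3) are therefore unaffected, and the theorems hold for the ordinary maximum likelihood estimator as well.

All our bounds are uniform in the direction $h$. Theorems 3.8 and 3.9(b), (c) thus persist when $\Theta$ is intersected with an affine subspace through $\eta_0$, with rates read off from Proposition 3.5(b). This covers known smoothness and a smoothness common to all inputs.

The results have limits. The parameter space is compact, and the powers of $\log n$ in Theorem 3.9(a) are not determined. The squared exponential does not satisfy $\mathcal A1$. For power exponents $\alpha\le1/2$ on random designs or unbalanced grids, we obtain only consistency at some polynomial rate.

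**4. Comparison of the designs.** Table 2 summarizes Theorem 3.9(a). By Lemma 2.2(c), no design satisfying $\mathcal A2$ has information larger than $CnL^2$. The entries $n^{-1/2}$ are thus optimal over such designs, up to logarithms.

TABLE 2. *Asymptotic standard errors, up to powers of $\log n$*

| Design | $\tau$ and $s_k$ | $\xi_1$ (roughest input) | $\xi_k$, $k\ge2$ |
|---|---|---|---|
| Balanced grid | $n^{-1/2}$ | $n^{-(d-1)/(2d)}$ | $n^{-(d-1)/(2d)}$ |
| Random or Latin hypercube | $n^{-1/2}$ | $n^{-s_{01}/(2s_{02})}$ | $n^{-1/2}$ |
| Sparse grid, or Type IV | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-1/2}$ |

When the two roughest inputs are equally smooth, a random Latin hypercube estimates all ranges at nearly the parametric rate, and beats the balanced grid by a power of $n$. When $s_{01}/s_{02}<1-1/d$, it is worse than the grid for $\xi_1$. For instance, with $d=2$ and Matérn smoothness $(1/2,5/2)$, the error in $\xi_1$ is about $n^{-1/6}$ on a Latin hypercube, $n^{-1/4}$ on a square grid and $n^{-1/2}$ on a sparse grid.

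Optimizing the permutations does not remove this loss, because the proof of Proposition 3.4 applies to every centered Latin hypercube. Sparse grids attain the optimal order without any knowledge of the smoothness.

## APPENDIX

**A.1. Auxiliary facts.** We use the following known results.

FACT 1. An inequality between quadratic forms is preserved when both sides are tensored with a nonnegative form. Also, $\|F\otimes G\|=\|F\|\|G\|$.

FACT 2. For symmetric matrices, $-G\le F\le G$ implies $\|F\|\le\|G\|$. Compressing $F$ to a subspace of codimension $q$ lowers $\|F\|^2$ by an amount between $0$ and $2q\|F\|_{\rm op}^2$.

FACT 3. Let $z$ be standard normal and $F$ symmetric. For $t\ge1$,
$$P(|z'Fz-\operatorname{tr}F|>Ct\|F\|)\le2e^{-t}.$$
If $\|F\|_{\rm op}/\|F\|\to0$, then $(z'Fz-\operatorname{tr}F)/(\sqrt2\|F\|)\Rightarrow\mathsf N(0,1)$.

FACT 4. For fixed $s>1$ and all $t\ge2$,
$$\int_{\mathbb R^j}\min\Big\{1,\ t\prod_{k\le j}\langle\omega_k\rangle^{-s}\Big\}d\omega\le Ct^{1/s}(\log t)^{j-1}.$$
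This follows because $\{\prod_k\langle\omega_k\rangle\le r\}$ has volume at most $Cr\log^{j-1}(2r)$.

FACT 5 [Arcangéli, López de Silanes and Torrens (2007), Theorem 4.1]. For $r>1/2$ there are $C$ and $\delta_0>0$ with the following property. If a finite set $E\subset[0,1]$ has fill distance $\delta\le\delta_0$, then every $u$ in the Sobolev space $H^r(\mathbb R)$ satisfies
$$\int_0^1u^2\le C\Big\{\delta\sum_{x\in E}u(x)^2+\delta^{2r}\|u\|_{H^r}^2\Big\}.$$

FACT 6. Let $H_\eta$ be the reproducing kernel Hilbert space of $Z$, with squared norm $(2\pi)^{-2d}\int|\hat u|^2/f_\eta$, and put $H=H_{\eta_0}$. Up to equivalence of norms, $H_\eta=\bigotimes_kH^{s_k/2}(\mathbb R)$. We have $|\int u\,d\mu|^2\le\|u\|_{H_\eta}^2Q_\eta(\mu)$, and
$$Q_0(\varphi-\Pi\varphi)^{1/2}=\sup\Big\{\int u\varphi:\ \|u\|_H\le1,\ u=0\text{ on }S\Big\}.$$
Since $\underline s>1$, also $Q_\eta(\delta_x-\delta_y)\le C|x-y|^c$.

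FACT 7 (Golden–Thompson). For symmetric matrices, $\operatorname{tr}e^{F+G}\le\operatorname{tr}(e^Fe^G)$.

**A.2. Proofs of Section 2.**

PROOF OF LEMMA 2.1. For the Matérn family take $g=(\xi^2+\omega^2)^{-s/2}$. Then $b=-\frac s2\log\{(\xi^2+\omega^2)/(1+\omega^2)\}$, and the claim follows by differentiation.

For the power exponential, let
$$p_\alpha(\omega)=\pi^{-1}\operatorname{Re}\int_0^\infty e^{i\omega t-t^\alpha}dt .$$
This symmetric stable density is positive and jointly smooth in $(\omega,\alpha)$, which handles bounded $\omega$. For $\omega>0$, rotate the contour by setting $t=e^{i\pi/4}v/\omega$. This gives $p_\alpha(\omega)=\omega^{-1}F(\omega^{-\alpha},\alpha)$, where
$$F(y,\alpha)=\pi^{-1}\operatorname{Re}\Big\{e^{i\pi/4}\int_0^\infty\exp\big(-e^{-i\pi/4}v-ye^{i\alpha\pi/4}v^\alpha\big)dv\Big\}.$$
The function $F$ is smooth on $[0,\infty)\times(0,2)$. Moreover, $F(0,\alpha)=0$ and
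$$\partial_yF(0,\alpha)=c_\alpha:=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)>0 .$$
Take $g_s=p_\alpha/c_\alpha$. Then $g=\omega^{-s}\{1+yF_1(y,\alpha)\}$, with $F_1$ smooth and $y=(\xi/\omega)^\alpha$. As $\omega\to\infty$, $y$ and its parameter derivatives of order at most two are $O(\omega^{-\alpha}\log^2\omega)$. The claim follows. □

PROOF OF LEMMA 2.2. The upper bound on $Q_\eta$ follows from $|\hat\mu|^2\le n\sum a_i^2$. By $\mathcal A2$, a rescaled bump function equals $1$ at $x_i$, vanishes at the other design points, and has $H_\eta$ norm at most $n^C$. Fact 6 gives $a_i^2\le n^{2C}Q_\eta(\mu)$, and hence the lower bound.

For $r\ge1$, the integral of $(1+\log\langle\omega\rangle)^2f_\eta$ over $|\omega|>r$ is at most $Cr^{-c}$. So for a large constant $a$ and all $\eta,\tilde\eta\in\Theta$,
$$\int_{|\omega|>n^a}(1+\log\langle\omega\rangle)^2|\hat\mu|^2f_\eta\le n^{-1}Q_{\tilde\eta}(\mu). \tag{A.1}$$
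On $|\omega|\le n^a$ the logarithm is $O(L)$. This proves (a).

Derivatives of $f_\eta$ of order $j=1,2$ are bounded by $C(1+\log\langle\omega\rangle)^jf_\eta$, so (b) follows from (a) and the Cauchy–Schwarz inequality. Integrating (b) along a segment gives, for $\eta=\eta_0+h$ with $|h|\le1/L$,
$$\|K_\eta-I\|_{\rm op}\le CL|h|,\qquad\|K_\eta-I-A_h\|_{\rm op}\le CL^2|h|^2. \tag{A.2}$$

For (c) it suffices to take for $h$ a coordinate vector. For the coordinates $\tau$ and $s_k$, use (b) and $\|\cdot\|\le\sqrt n\|\cdot\|_{\rm op}$. For $\xi_k$ we have $|\partial_{\xi_k}f_\eta|\le C\langle\omega_k\rangle^{-\gamma}f_\eta$, so $\|A_h\|\le C\bar N_k^{1/2}$ by Fact 2. Likewise,
$$|\partial_{\xi_k}\partial_uf_\eta|\le C|u|\langle\omega_k\rangle^{-\gamma}(1+\log\langle\omega\rangle)f_\eta .$$
If $|\eta-\eta_0|\le1/L$, then $f_\eta\le Cf_0$ on $|\omega|\le n^a$. With (A.1), this gives
$$\pm\,\partial_{\xi_k}\partial_uK_\eta\le C|u|\{L\,T[\langle\omega_k\rangle^{-\gamma}]+n^{-1}I\},$$
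and Fact 2 completes the proof. □

**A.3. Proofs of Section 3.2.**

PROOF OF LEMMA 3.1. After multiplication by $Q_\eta(\varphi)$ where needed, each assertion is an inequality between quadratic forms. By Fact 1 and $\log\langle\omega\rangle\le\sum_k\log\langle\omega_k\rangle$, it suffices to treat one factor, $Q^\circ(\varphi)=\int|\hat\varphi|^2g$ on $V_M$.

Let $M\ge2$ and $\varphi=M^{1/2}\sum_ja_j\psi(M\,\cdot-j)$, so that $\|\varphi\|_2^2=\sum a_j^2$. Put $t=\omega/M$ and $w=\langle\omega\rangle/M$. Then $|t|\le w\le1+|t|$. For $|r|\le\bar s+2$, the $2\pi$-periodization in $t$ of $|\hat\psi(t)|^2w^r$ is bounded uniformly in $M$. Parseval's identity gives
$$\int|\hat\varphi|^2w^rd\omega=\int\Big|\sum_ja_je^{ijt}\Big|^2|\hat\psi(t)|^2w^rdt\le C\|\varphi\|_2^2. \tag{A.3}$$
By the Cauchy–Schwarz inequality, $(2\pi\|\varphi\|_2^2)^2\le\int|\hat\varphi|^2w^s\int|\hat\varphi|^2w^{-s}$. Since $g$ is within constant factors of $M^{-s}w^{-s}$, this and (A.3) prove (a).

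Next,
$$|\partial_s\log g+\log M|\le C+|\log w|,\qquad|\partial_\xi\log g|\le CM^{-\gamma}w^{-\gamma},$$
and $(1+|\log w|)^2\le C(w+w^{-1})$. Parts (b) and (c) now follow from (a) and (A.3).

For $M=1$, parts (a)–(c) are immediate. By the scaling in $\mathcal A1$,
$$\int\partial_\xi g=(1-s)\xi^{-1}\int g\le-2c$$
uniformly in $(\xi,s)$. As $\varphi_*$ concentrates, $|\hat\varphi_*|^2\to1$ pointwise and boundedly. Since $|\partial_\xi g|\le C\langle\omega\rangle^{-\underline s}$, we can fix $\varphi_*$ so that $\partial_\xi Q^\circ(\varphi_*)\le-c$ for all $(\xi,s)$. As $Q^\circ(\varphi_*)\le C$, part (d) follows. □

PROOF OF LEMMA 3.2. Let $p=\max(|h_\tau|,|h_s|)$ and $x=|h_\xi|$.

Suppose $x>L^2p$. Choose $k$ with $|h_{\xi_k}|=x=|h|$, and take the box $\mathbf M^k$. By Lemma 3.1(d), the term $h_{\xi_k}\partial_{\xi_k}\log Q_\eta(\varphi)$ has constant sign and modulus at least $cx$. By Lemma 3.1(c), the other terms are $O(Lp+L^{-4}x)=o(x)$.

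Suppose $x\le L^2p$. On the first $d+1$ boxes of the frame,
$$\partial_h\log Q_\eta(\varphi)=m(\mathbf M)+O(|h_s|+L^{-4}x),\qquad m(\mathbf M)=h_\tau-\sum_kh_{s_k}\log M_k .$$
Take the one that maximizes $|m(\mathbf M)|$, and call the maximum $m$. Comparing $\mathbf M^0$ with its enlargements gives $|h_s|\le2m/\log L$. Then $|h_\tau|\le m+dL|h_s|$, so $p\le CLm$ and $|h|\le CL^3m$. The error term is $O(m/\log L)=o(m)$, which proves the claim. □

In the rest of A.3 and in A.4, $s_k$ denotes the true value $s_{0k}$.

Random designs require a sampling inequality. For independent points, results of this kind are due to Krieg and Ullrich (2021) and Kämmerer, Ullrich and Volkmer (2021). The proof below also covers Latin hypercubes. It uses the trace method of Ahlswede and Winter (2002).

LEMMA A.1. *For Type II designs, with probability tending to one, every $u\in H$ vanishing on $S$ satisfies $\|u\|_2^2\lessapprox n^{-s_1}\|u\|_H^2$.*

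PROOF. Put $\lambda=(L^{2d+1}/n)^{s_1}$, $m=\lfloor n/2\rfloor$ and $\|u\|_\lambda^2=\|u\|_2^2+\lambda\|u\|_H^2$.

*Step 1: point evaluations.* Let $\mathcal E$ restrict a function on $\mathbb R$ to $[0,1]$ and extend it back by reflections of high order and a smooth cutoff. Then $\|\mathcal Eu\|_{L^2(\mathbb R)}\le C\|u\|_{L^2(0,1)}$. Also, $\mathcal E$ is bounded on a Sobolev space of integer order exceeding $\bar s$, and hence by interpolation on each $H^{s_k/2}(\mathbb R)$.

So $\tilde u=\mathcal E^{\otimes d}u$ equals $u$ on the cube and satisfies $\int|\hat{\tilde u}|^2(1+\lambda/f_0)\le C\|u\|_\lambda^2$. Fourier inversion, the Cauchy–Schwarz inequality and Fact 4 give, for $x$ in the cube,
$$u(x)^2\le C\|u\|_\lambda^2\int\min(1,f_0/\lambda)\le CnL^{-d-2}\|u\|_\lambda^2. \tag{A.4}$$

*Step 2: conditional means.* Given $x_1,\dots,x_{i-1}$, the point $x_i$ has a product law $\bigotimes_k\nu_k$. For independent points, $\nu_k$ is Lebesgue measure. For a Latin hypercube, it is uniform on the unused strata $[(j-1)/n,j/n]$ of input $k$, or on their midpoints.

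For a Latin hypercube, let $\Omega_i$ be the event that after $i$ points no input has $\lceil3L\rceil$ consecutive used strata. These events decrease in $i$, and $P(\Omega_m^c)\le dn2^{-3L}\to0$. For independent points, let $\Omega_i$ be the sure event.

On $\Omega_{i-1}$, apply Fact 5 to the sets $\{(j-t)/n:j\text{ unused}\}$, which have fill distance at most $CL/n$. Take $t=1/2$, or average over $t\in[0,1]$. We obtain, for functions of one variable,
$$\int_0^1u^2\le C\Big\{L\int u^2d\nu_k+(L/n)^{s_k}\|u\|^2_{H^{s_k/2}}\Big\}.$$
This is trivial for Lebesgue measure. Tensor these $d$ inequalities and expand. In each term containing a Sobolev norm, bound the remaining factors by $\int u^2d\nu_k\le C\|u\|_{H^{s_k/2}}^2$. Since $(L/n)^{s_k}\le\lambda$, on $\Omega_{i-1}$ we get
$$\mathbb E\{u(x_i)^2+\lambda\|u\|_H^2\mid x_1,\dots,x_{i-1}\}\ge\kappa\|u\|_\lambda^2,\qquad\kappa=cL^{-d}. \tag{A.5}$$

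*Step 3: concentration.* Let $H_*\subset H$ be spanned by the kernel sections at a regular grid of mesh $n^{-a}$ in the cube. If $u_*$ is the projection of $u$ on $H_*$, then $u-u_*$ vanishes on that grid. For $a$ large, Fact 6 gives
$$\sup_{[0,1]^d}|u-u_*|^2\le\lambda\|u\|_H^2. \tag{A.6}$$

On $(H_*,\|\cdot\|_\lambda)$, let $F_i$ be the operator with form $u(x_i)^2+\lambda\|u\|_H^2$. By (A.4), $0\le F_i\le\rho I$ with $\rho=CnL^{-d-2}$. Since $e^{-x}\le1-x/2$ on $[0,1]$, (A.5) shows that on $\Omega_{i-1}$ the conditional mean of $e^{-F_i/\rho}$ is at most $e^{-\kappa/(2\rho)}I$. Applying Fact 7 repeatedly,
$$\mathbb E\Big[1_{\Omega_m}\operatorname{tr}\exp\Big(-\sum_{i\le m}F_i/\rho\Big)\Big]\le(\dim H_*)\,e^{-m\kappa/(2\rho)} .$$
Here $\dim H_*\le n^C$ and $m\kappa/\rho\ge cL^2$. By Markov's inequality, $\sum_{i\le m}F_i\ge(m\kappa/4)I$ with probability tending to one.

On that event, let $u$ vanish on $S$. By (A.6), $u_*(x_i)^2\le\lambda\|u\|_H^2$ for each $i$, so $(\kappa/4)\|u_*\|_2^2\le2\lambda\|u\|_H^2$. Using (A.6) once more gives $\|u\|_2^2\le CL^d\lambda\|u\|_H^2$. □

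PROOF OF PROPOSITION 3.3. Assumption $\mathcal A2$ is clear for Types I, III and IV. For Type II the separation is at least $n^{-2}$ with probability tending to one. This is obvious in the centered case. Otherwise it follows from a union bound, since $d\ge2$ and pairs of points have bounded density.

If a ball of radius $r$ centered in the cube misses $S$, it supports a bump $u$ with $\|u\|_2^2\ge cr^d$ and $\|u\|_H^2\le Cr^{-C}$. Lemma A.1 then forces $r\le n^{-c}$, which bounds the fill distance for Type II.

Below, $a$ is a large constant, chosen last.

*Type I.* Suppose $S$ contains a product of sets with fill distances $\delta_k$. By Facts 5 and 6 and Lemma 3.1(a) in one dimension, the kriging projection $\Pi_k$ of the $k$th factor satisfies
$$Q^\circ(\varphi-\Pi_k\varphi)\le C(\delta_kM_k)^{s_k}Q^\circ(\varphi),\qquad\varphi\in V_{M_k}.$$
Telescoping $I-\bigotimes_k\Pi_k$ shows that (3.2) holds on all of $V_{\mathbf M}$ provided that
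$$\delta_kM_k\le L^{-11}\quad\text{for every }k. \tag{A.7}$$
For a grid, take $M^0_k=\lfloor n_kL^{-a}\rfloor$, and obtain $\mathbf M^k$ by replacing the $k$th entry by $1$.

For the other types, put $m_0=\lceil L^{4/\gamma}\rceil$ and
$$\mathbf M^0=(\lfloor nL^{-a}\rfloor,m_0,\dots,m_0),\qquad\mathbf M^1=(1,\lfloor N_1L^{-a}\rfloor,m_0,\dots,m_0).$$
For $k\ge2$, obtain $\mathbf M^k$ from $\mathbf M^0$ by replacing the $k$th entry by $1$. These boxes have the required dimensions.

*Type II.* Lemma A.1, Fact 6 and Lemma 3.1(a) give
$$Q_0(\varphi-\Pi\varphi)\lessapprox n^{-s_1}\prod_kM_k^{s_k}\,Q_0(\varphi),\qquad\varphi\in V_{\mathbf M}.$$
Since $N_1^{s_2}=n^{s_1}$, the right side is $\lessapprox L^{-a}Q_0(\varphi)$ on every box of the frame. The implied powers of $L$ do not depend on $a$, so (3.2) holds for $a$ large.

*Type III.* For a box of the frame, choose $j_k$ with $L^{11}M_k\le2^{j_k}<2L^{11}M_k$. For $a$ large, $\sum j_k\le J$. Then $S$ contains a grid satisfying (A.7).

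*Type IV.* The form $Q_0(\varphi-\Pi\varphi)$ on $L^2$ is that of the conditional covariance operator, whose trace is the left side of (3.1). At least half the eigenvalues of its compression to $V_{\mathbf M}$ are at most twice this trace divided by $\prod M_k$. On their eigenspace, Lemma 3.1(a) gives
$$Q_0(\varphi-\Pi\varphi)\lessapprox n^{1-s_1}\prod_kM_k^{s_k-1}\,Q_0(\varphi)\lessapprox L^{-a(s_1-1)}Q_0(\varphi),$$
where we used $s_1=s_2$. Again (3.2) holds for $a$ large. □

**A.4. Proofs of Section 3.3.**

PROOF OF PROPOSITION 3.4. When $N_k=n$ there is nothing to prove. Put $\Lambda(\omega)=\sum_i|\hat\mu_i(\omega)|^2$. Bessel's inequality and orthonormality give
$$\|T[v]\|^2\le\operatorname{tr}T[v^2]=\int v^2\Lambda f_0,\qquad\int\Lambda f_0=\dim\mathcal M_n. \tag{A.8}$$
By Fact 6, any complex-valued $u\in H$ that agrees with $e^{i\omega'x}$ on $S$ satisfies
$$\Lambda(\omega)\le\|u\|_H^2. \tag{A.9}$$
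Take $u=\chi(x)e^{i\omega'x}$, with $\chi\in C_c^\infty$ equal to $1$ on the cube. The inequality $\langle\zeta\rangle\le\sqrt2\langle\omega\rangle\langle\zeta+\omega\rangle$ in each coordinate yields
$$\Lambda f_0\le C. \tag{A.10}$$
This step is classical; compare Skorokhod and Yadrenko (1973).

*Type I.* By Fact 2 we may replace $\mathcal M_n$ by the space of all measures on $S$. As in Paulo (2005), $T[\langle\omega_k\rangle^{-\gamma}]$ is then $I\otimes\cdots\otimes T_k\otimes\cdots\otimes I$, with squared norm $N_k\|T_k\|^2$. Applying (A.8) and (A.10) in one dimension,
$$\|T_k\|^2\le C\int_{|\omega|\le n_k}\langle\omega\rangle^{-2\gamma}d\omega+n_k^{1-2\gamma}. \tag{A.11}$$
This proves both claims for grids.

*Type II.* We show below that
$$\sup_\omega\Lambda(\omega)\lessapprox n^{s_1}. \tag{A.12}$$
Given this, the result follows from (A.8), (A.10) and Fact 4 in the variables $\omega_2,\dots,\omega_d$. Indeed, since $\gamma>1/2$,
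$$\bar N_1\lessapprox\int\langle\omega_1\rangle^{-2\gamma}\min\Big\{1,\ n^{s_1}\prod_{k\ge2}\langle\omega_k\rangle^{-s_2}\Big\}d\omega\lessapprox n^{s_1/s_2}.$$

To prove (A.12), let $w=1/(nL)$. Let $y(x)$ be obtained from $x$ by dividing its first coordinate by $w$, and put $y_i=y(x_i)$. Fix an integer $p\ge\sum s_k/2$. A change of variables shows that $u(x)=v(y(x))$ satisfies
$$\|u\|_H^2\le Cw^{1-s_1}\|v\|_{H^p(\mathbb R^d)}^2. \tag{A.13}$$
Take a smooth $\chi_0$ supported in the open unit ball with $\chi_0(0)=1$. With Euclidean distances, define
$$v_i(y)=\chi_0(y-y_i)\prod_{j\ne i:\ |y_j-y_i|<1}\frac{(y-y_j)'(y_i-y_j)}{|y_i-y_j|^2}.$$
Then $v_i(y_j)=\delta_{ij}$. On the support of $v_i$, the $j$th factor has $C^p$ norm at most $C/|y_i-y_j|$. When the separation is at least $n^{-2}$, it follows that
$$\|v_i\|_{H^p}^2\le C\prod_{j\ne i}(1+\zeta_{ij}),\qquad\zeta_{ij}=\frac{C\,1\{n^{-2}\le|y_i-y_j|<1\}}{|y_i-y_j|^2}.$$

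For every centered Latin hypercube, all $\zeta_{ij}$ vanish. In the other two cases, $y_j$ has conditional density at most $Cw$ given $y_i$. Since $d\ge2$,
$$\mathbb E(\zeta_{ij}\mid y_i)\le CwL=C/n .$$
For independent points, the $\zeta_{ij}$, $j\neq i$, are independent given $y_i$. For a Latin hypercube at most one of them is nonzero, because an interval of length $2w$ meets at most two strata. Either way, $\mathbb E\prod_j(1+\zeta_{ij})\le C$. By Markov's inequality, $\sum_i\|v_i\|_{H^p}^2\le CnL$ with probability tending to one.

With probability tending to one, no stratum of the first input holds more than $L$ points. The supports of the $v_i$ then overlap at most $2L$ times. As the $H^p$ norm is an integral of squared derivatives, for every $\omega$,
$$\Big\|\sum_je^{i\omega'x_j}v_j\Big\|_{H^p}^2\le CnL^2 .$$
Now (A.13) and (A.9) give (A.12). □

PROOF OF PROPOSITION 3.5. (a) Apply Lemma 3.2 to the frame of Proposition 3.3. The selected box has dimension $\gtrapprox N(h)$. Let $\varphi$ lie in the subspace on which (3.2) holds. Put $\mu=\Pi\varphi$ and $v=\partial_h\log f_\eta|_{\eta=\eta_0}$. By the Cauchy–Schwarz inequality, Lemma 2.2(a) and Lemma 3.1(b),
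$$\Big|\int v\,(|\hat\mu|^2-|\hat\varphi|^2)f_0\Big|\le Q_0(\varphi-\mu)^{1/2}\,CL|h|\,Q_0(\varphi)^{1/2}\le CL^{-4}|h|Q_0(\varphi).$$
Hence $\pm\int v|\hat\mu|^2f_0\ge cL^{-3}|h|Q_0(\mu)$. By (3.2), $\Pi$ is injective on the subspace, and requiring $\mu\in\mathcal M_n$ costs at most $q$ dimensions. The min–max principle gives (a). In particular,
$$N(h)^{1/2}|h|\lessapprox\|A_h\|. \tag{A.14}$$

(b) Among the nonzero range coordinates of $h$, take one with the smallest $N_k$. By Proposition 3.4 and (A.14),
$$\bar N_k^{1/2}|h_{\xi_k}|\lessapprox N_k^{1/2}|h_{\xi_k}|\lessapprox\|A_h\| .$$
Setting this coordinate to zero gives $\tilde h$ with $\|A_{\tilde h}\|\lessapprox\|A_h\|$, by Lemma 2.2(c). Repeat until no range coordinate remains, and apply (A.14) once more. This yields
$$W(h)\lessapprox\sqrt n(|h_\tau|+|h_s|)+\sum_kN_k^{1/2}|h_{\xi_k}|\lessapprox\|A_h\| .$$
Lemma 2.2(c) closes the chain of inequalities.

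(c) Under $\mathcal A3$ this follows from (b). Under $\mathcal A3'$ we may take $\gamma<1/2$, since decreasing $\gamma$ preserves $\mathcal A1$ and increases $W$. Proposition 3.4 and (A.14) give
$$\sum_k\bar N_k^{1/2}|h_{\xi_k}|\lessapprox n^{(1-2\gamma)/(2d)}\|A_h\| .$$
Remove all range coordinates at once and apply (A.14) to the remainder. This gives the same bound for $W(h)$. Since $N_*^{1/2}\gtrapprox n^{1/(2d)}$, (c) holds with any $\epsilon<\gamma/d$. □

**A.5. Proofs of Section 3.4.**

PROOF OF PROPOSITION 3.6. (a) A Gaussian integral gives
$$\mathbb E\exp[\{\ell(\eta)-\ell(\eta_0)\}/2]=e^{-D(\eta)/2}.$$
Hence $P\{\ell(\eta)-\ell(\eta_0)+D(\eta)>2t\}\le e^{-t}$ for each $\eta$.

By Lemma 2.2, the matrices $K_\eta$ and $K_\eta^{-1}$ and their first derivatives have norms at most $n^C$. The event $z'z\le3n$ fails with exponentially small probability, and on it $\ell$ and $D$ are $n^C$-Lipschitz. A union bound over a net of polynomial size, with $t$ a large multiple of $L$, proves (a).

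(b) Let $M=\lceil n^{4\epsilon}\rceil$. Use the frame with $\mathbf M^0=(M,\dots,M)$, and with $\mathbf M^k$ obtained by replacing the $k$th entry by $1$. Let $\eta=\eta_0+h$ with $|h|\ge n^{-\epsilon}$. Integrating Lemma 3.2 along the segment from $\eta_0$ to $\eta$ gives
$$\pm\log\{Q_\eta(\varphi)/Q_0(\varphi)\}\ge cL^{-3}n^{-\epsilon} \tag{A.15}$$
on a space $V_{\mathbf M}$ of dimension at least $M^{d-1}\ge M$.

Let $\mu$ be obtained from $\varphi$ by moving the mass at each point to a nearest design point. This map is linear. By Fact 6 and $\mathcal A2$,
$$Q_{\tilde\eta}(\varphi-\mu)\le Cn^{-c_1}\|\varphi\|_2^2\qquad\text{for all }\tilde\eta\in\Theta,$$
with $c_1>0$ independent of $\epsilon$. By Lemma 3.1(a), $Q_{\tilde\eta}(\varphi)\ge c(ML)^{-d\bar s}\|\varphi\|_2^2$.

For small $\epsilon$, therefore, $Q_{\tilde\eta}(\varphi-\mu)\le n^{-4\epsilon}Q_{\tilde\eta}(\varphi)$. The map is then injective, and it changes each $\log Q_{\tilde\eta}$ by $O(n^{-2\epsilon})$. So (A.15) holds, with a smaller $c$, on a subspace of $\mathcal M_n$ of dimension at least $M-q$. By the min–max principle,
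$$D(\eta)\ge c(M-q)L^{-6}n^{-2\epsilon}\ge n^\epsilon. \qquad\square$$

PROOF OF PROPOSITION 3.7. Write $\eta=\eta_0+h$ and $R=K_\eta-I$. Suppose for the moment that
$$|h|\lessapprox N_*^{-1/2}. \tag{A.16}$$
Then $\eta\in\Theta$, since $\eta_0$ is interior. By Taylor's formula, Lemma 2.2(c), Proposition 3.5(c) and (A.2), there is $\epsilon>0$ such that, for all $u$,
$$\|R-A_h\|\le n^{-\epsilon}\|A_h\|,\qquad\|\partial_uK_\eta-A_u\|\le n^{-\epsilon}\|A_u\|,\qquad\|R\|_{\rm op}\le n^{-\epsilon}. \tag{A.17}$$
By (A.14), condition (A.16) holds on $\mathcal U_n$. Thus $\mathcal U_n\subset\Theta$, and (3.4) follows from (2.1) and (A.17).

Now let $D(\eta)\le L^2$. By Proposition 3.6(b), $|h|$ is at most a negative power of $n$. By (A.2) the eigenvalues of $K_\eta$ are near $1$, so $\|R\|^2\le CD(\eta)\le CL^2$. Also $\|R-A_h\|_{\rm op}=o(L^{-3}|h|)$. Proposition 3.5(a) and Weyl's inequality then give $N_*|h|^2\lessapprox\|R\|^2$, which implies (A.16). By (A.17), $\|A_h\|\le2\|R\|\le CL$, so $\eta\in\mathcal U_n$.

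To prove (3.3), put $G=I-K_\eta^{-1}$. Then
$$2\{\ell(\eta)-\ell(\eta_0)\}=(z'Gz-\operatorname{tr}G)+(\operatorname{tr}G-\log\det K_\eta).$$
Expand in the eigenvalues of $R$ and use (A.17). Uniformly on $\mathcal U_n$, the second bracket is
$$-\tfrac12\|R\|^2\{1+O(n^{-\epsilon})\}=-\tfrac12\|A_h\|^2+o(1)=-t't+o(1).$$

Since $G=R-R^2K_\eta^{-1}$, we also have $\|G-A_h\|\le CL^2n^{-\epsilon}$. Apply Fact 3 to $G-A_h$, at level a large multiple of $L$, over a net of $\mathcal U_n$ of polynomial size. Extend to all of $\mathcal U_n$ by the Lipschitz bounds of the preceding proof. The first bracket is then, uniformly,
$$z'A_hz-\operatorname{tr}A_h+o_P(1)=2t'\Delta_n+o_P(1).$$

Finally, Lemma 2.2(b) and (A.14) give $\|A_h\|_{\rm op}/\|A_h\|\lessapprox N_*^{-1/2}$ uniformly in $h\ne0$. Fact 3 and the Cramér–Wold device show that $\Delta_n\Rightarrow\mathsf N(0,I)$. □

**A.6. Proofs of Section 3.5.**

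PROOF OF THEOREM 3.8. Since $\ell(\hat\eta)\ge\ell(\eta_0)$, Proposition 3.6(a) gives $D(\hat\eta)\le CL$ with probability at least $1-n^{-2}$. Apply Proposition 3.6(b) and the Borel–Cantelli lemma. □

PROOF OF THEOREM 3.9. Part (a) follows by inverting the matrix inequalities in Proposition 3.5(b).

For (b), we have $D(\hat\eta)\le CL$, and hence $\hat\eta\in\mathcal U_n$, with probability tending to one. In the variable $t$, the set $\mathcal U_n$ is a ball of radius $L^2/\sqrt2$, which contains $\Delta_n$ with probability tending to one. Compare (3.3) at the maximizer $\hat t$ and at $\Delta_n$. This gives $(\hat t-\Delta_n)'(\hat t-\Delta_n)=o_P(1)$. The claim about $\mathcal I_n(\hat\eta)$ follows from (3.4).

For (c), either prior density $\pi$ satisfies
$$\sup_{\mathcal U_n}|\pi/\pi(\eta_0)-1|\to0,\qquad\sup_\Theta\pi/\pi(\eta_0)\le n^C .$$
For the reference prior, the first property follows from (3.4). The second follows from $\mathcal I_n(\eta)\le CnL^2I$ and $\mathcal I_n\ge I$.

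In the variable $t$, the posterior density is proportional to $e^{\ell(\eta)-\ell(\eta_0)}\pi(\eta)/\pi(\eta_0)$. On $\mathcal U_n$ this equals $\exp(t'\Delta_n-t't/2)\{1+o_P(1)\}$, uniformly. Outside $\mathcal U_n$ we have $D>L^2$, and the image of $\Theta$ has volume at most $n^C$. By Proposition 3.6(a), the integral over this remainder is at most $n^Ce^{-L^2}$ with probability tending to one. So the posterior of $t$ approaches $\mathsf N(\Delta_n,I)$ in total variation, and (b) allows us to center it at $\hat t$. □

PROOF OF THEOREM 3.10. Let $\tilde A_h$ be the analogue of $A_h$ on the space of all measures on $S$. By Fact 2, Lemma 2.2(b) and (A.14), $\|\tilde A_h\|^2=\{1+o(1)\}\|A_h\|^2$ uniformly in $h$. The Kronecker structure gives
$$\tilde A_h=h_\tau I+\sum_kI\otimes\cdots\otimes(h_{\xi_k}B_{k,n}+h_{s_k}C_{k,n})\otimes\cdots\otimes I .$$
Here $B_{k,n}$ is the compression of $B_k$ to the measures on $S_k$, and $C_{k,n}$ is the corresponding matrix for $\partial_sg$.

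The traceless parts of the $d$ summands are orthogonal to each other and to $I$. Therefore
$$\min_{h_\tau,h_s}\|\tilde A_h\|^2=\sum_kN_kh_{\xi_k}^2\operatorname{dist}^2\big(B_{k,n},\operatorname{span}\{I,C_{k,n}\}\big). \tag{A.18}$$

The projections onto the measures on $S_k$ converge strongly to the identity, because the fill distance tends to zero. By (A.11) and Fact 2, $\|B_{k,n}\|\le C$. Hence $B_k$ is Hilbert–Schmidt and $\|B_{k,n}-B_k\|\to0$. Also $B_k\ne0$, since $\int\partial_\xi g\ne0$.

Apply (A.14) and Lemma 2.2(b) to directions involving only $\tau$ and $s_k$. They show that every $F\in\operatorname{span}\{I,C_{k,n}\}$ with $\|F\|=1$ has $\|F\|_{\rm op}\lessapprox n_k^{-1/2}$. Approximating $B_k$ by operators of finite rank, we get $\operatorname{tr}(B_{k,n}F)\to0$ uniformly over such $F$. The squared distance in (A.18) thus tends to $2J_k$. The same is true if $C_{k,n}$ is omitted, as it is when the smoothness is known.

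By the Schur complement formula, the $\xi$ block of $\mathcal I_n^{-1}$, multiplied on both sides by $\operatorname{diag}(N_k^{1/2})$, converges to $\operatorname{diag}(J_k^{-1})$. Theorem 3.9(b) completes the proof. □
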